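\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\E}{{\rm E}}
\newcommand{\I}{{\cal I}}

\begin{document}

\title{\Large Pinsker Type Inequalities for $f$-divergences:\\
Sixth and Eighth-Order Inequalities and Best Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be the variational distance. We give conditions under which an
$f$-divergence satisfies $D_f\ge c_2V^2+c_4V^4+c_6V^6$ with best possible
coefficients. They hold for every operator convex $f$, and in that class
order six cannot be replaced by order eight. For the power divergences
$D_{(\alpha)}$ with $-1\le\alpha\le2$ we do obtain the eighth-order
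inequality. For R\'enyi's information gain we show that
$\I_\alpha\ge\frac\alpha2V^2+\frac1{36}\alpha(1+5\alpha-5\alpha^2)V^4$ for
every $\alpha>0$, and that $\I_\alpha\ge\frac\alpha2V^2$ if and only if
$\alpha\le\frac12+\frac3{10}\sqrt5$. This answers a question of Gilardoni.
We also find the best constants in $D_{(\alpha)}\ge cV^2$ and
$\I_\alpha\ge cV^2$ for all $\alpha$, and prove Gilardoni's two conjectures
on sixth-order terms.
\end{abstract}

\section{Introduction}

Pinsker's inequality $D\ge\frac12V^2$ between information divergence and
variational distance is the first of a sequence of polynomial bounds. Its
fourth-order refinement goes back to Sch\"utzenberger (see Rioul
\cite{Rioul}), and Tops{\o}e \cite{Topsoe} proved that
\begin{equation}\label{topsoe}
D\ge\tfrac12V^2+\tfrac1{36}V^4+\tfrac1{270}V^6+\tfrac{221}{340200}V^8 .
\end{equation}
Fedotov, Harremo\"es and Tops{\o}e parametrized the exact lower bound
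\cite{FHT} and argued that its Taylor polynomials remain lower bounds up to
the term $V^{48}$ \cite{FHT49}.

For probability measures $P,Q$ with densities $p,q$ with respect to $\mu$,
write $V=\int|q-p|\,d\mu$ and $D_f(P,Q)=\int pf(q/p)\,d\mu$, where $f$ is
convex on $(0,\infty)$ and $f(1)=0$. The choice $f=-\log$ gives $D$. For
$\alpha\ne0,1$ we put $s=\alpha(\alpha-1)$ throughout, and
\[
D_{(\alpha)}=\frac1s\Big[\int q^\alpha p^{1-\alpha}d\mu-1\Big],\qquad
\I_\alpha=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}d\mu\quad(\alpha>0).
\]
These are the relative information of type $1-\alpha$ (or power divergence)
and R\'enyi's information gain of order $\alpha$.

Gilardoni \cite{G} gave pointwise conditions on $f$ for second and
fourth-order inequalities with best possible coefficients. He verified them
for $D_{(\alpha)}$, $-1\le\alpha\le2$, and deduced the fourth-order inequality
for $\I_\alpha$, $0<\alpha<1$. He explained why his method misses the best
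coefficient of $V^6$ and made two conjectures in this connection. He also
left open whether $\I_\alpha\ge\frac\alpha2V^2$ for
$1<\alpha\le\frac12+\frac3{10}\sqrt5$.

The minimum of $D_f$ for given $V$ has been described by variational or
implicit formulas by Gilardoni \cite{Gmin}, Reid and Williamson \cite{RW} and
Agrawal and Horel \cite{AH}, and that of $\I_\alpha$ by Sason \cite{Sason}.
These formulas do not by themselves tell which polynomials lie below the
minimum. For $\alpha>1$, Grosse {\em et al.}\ \cite{GSOS} and Wienecke
{\em et al.}\ \cite{WKS} found the minimum of $\I_\alpha$ when $V\ge2/\alpha$.
For $V<2/\alpha$ the former use the bounds $\frac12V^2$ (if $\alpha<2$) and
$\log(1+V^2)$ (if $\alpha\ge2$), and the latter proceed numerically. A
distribution-dependent second-order bound for $\alpha<1$ is given in
\cite{EVG}. We know of no general sixth-order theorem, and of no solution to
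the problems left open in \cite{G}.

Our first objective is such a theorem (Theorem \ref{main}). It has a corollary
involving only the derivatives of $f$, and it applies to every operator
convex $f$. Our second objective is to treat $D_{(\alpha)}$ and $\I_\alpha$
for all $\alpha$. We extend (\ref{topsoe}) to $D_{(\alpha)}$,
$-1\le\alpha\le2$. We show that the best possible inequalities for
$\I_\alpha$ of orders two, four and six hold, respectively, exactly for
$\alpha\le1.1708\ldots$, for all $\alpha$, and exactly for
$\alpha\le1.280\ldots$. For both families we determine the best constant in
front of $V^2$.

Section 2 fixes notation and gives a formula for binary spaces. Section 3
contains the sixth-order theorem and Section 4 the results on $D_{(\alpha)}$
and $\I_\alpha$. In Section 5 we show that the general theorem stops at order
six and prove the two conjectures. One technical lemma is proved in the
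Appendix.

\section{Notation and preliminary considerations}

We use the conventions $f(0)=f(0+)$, $0f(0/0)=0$ and
$0f(a/0)=a\lim_{u\to\infty}f(u)/u$. The function
$\tilde f(u)=f(u)-f'(1)(u-1)$ generates the same divergence as $f$. Mutually
singular measures maximize every $f$-divergence, so it suffices to consider
$V<2$. Let $L_f(v)=\inf\{D_f(P,Q):V(P,Q)=v\}$, and write $\tau=v^2$. The
coefficients of an inequality $D_f\ge\sum_{j\le n}c_{2j}V^{2j}$ are
{\em best possible} if
$L_f(v)=\sum_{j\le n}c_{2j}v^{2j}+o(v^{2n})$ as $v\to0$. The same term is
used for $\I_\alpha$.

Passing to the partition $\{q\ge p\},\{q<p\}$ preserves $V$ and does not
increase $D_f$ \cite{Cs}. Hence $L_f(v)$ is the infimum over the binary pairs
\begin{equation}\label{pair}
P=\Big(\frac{1+z}2,\frac{1-z}2\Big),\quad
Q=\Big(\frac{1+z+v}2,\frac{1-z-v}2\Big),\qquad -1\le z\le1-v .
\end{equation}
For $0\le\theta\le1$ and $j\ge1$ consider the convex functions of $u$
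\[
\psi_j(u,\theta)=\frac{(u-1)^{2j}}{[1+\theta(u-1)]^{2j-1}} .
\]
Substitution shows that for the pair (\ref{pair})
\begin{equation}\label{binary}
D_{\psi_j(\cdot,\theta)}=v^{2j}\phi_j(z+\theta v),\qquad
\phi_j(w)=\tfrac12\big[(1+w)^{1-2j}+(1-w)^{1-2j}\big].
\end{equation}
In particular $\phi_1(w)=1/(1-w^2)$ and $\phi_2(w)=1+6w^2+15w^4+\cdots$, a
series with nonnegative coefficients.

For a finite measure $\nu$ on $[0,1]$ let
$f_\nu(u)=\int\psi_1(u,\theta)\,d\nu(\theta)$. By the L\"owner--Kraus
representation, a function $f$ with $f(1)=0$ is operator convex on
$(0,\infty)$ if and only if $\tilde f=f_\nu$ for some $\nu\ge0$; see
\cite{LR}. This representation has been used before to study contraction
coefficients \cite{LR,Rag}. If $\nu\ge0$ has mass $m_0>0$, we regard $\theta$
as a random variable with law $\nu/m_0$, mean $\bar\theta$ and central moments
$M_j$. By (\ref{binary}), for the pair (\ref{pair}),
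\begin{equation}\label{mixture}
D_{f_\nu}=m_0v^2\,\E\,\frac1{1-(z+\theta v)^2}.
\end{equation}

For $f(u)=(u^\alpha-1)/s$ and $-1<\alpha<2$ we have $\tilde f=f_\nu$ with
$m_0=\frac12$ and $\theta\sim{\rm Beta}(2-\alpha,\alpha+1)$ (cf.\
\cite{Bach}). Indeed, $f_\nu''(u)=\E[1+\theta(u-1)]^{-3}=u^{\alpha-2}$ by
Euler's integral. The case $\alpha=0$ of this formula corresponds to
$f=-\log$. For $\alpha=2$ and $\alpha=-1$, $\theta$ is constant, equal to $0$
and $1$ respectively.

\begin{lemma}\label{expansion}
As $v\to0$,
\[
\frac{L_{f_\nu}(v)}{m_0}=v^2+M_2v^4+M_4v^6+(M_6-4M_3^2)v^8
+(M_8+24M_2M_3^2-12M_3M_5)v^{10}+O(v^{12}).
\]
\end{lemma}

\begin{proof}
Put $z=v(c-\bar\theta)$ in (\ref{mixture}). We have to minimize
$F(c)=\E[1-\tau(\theta-\bar\theta+c)^2]^{-1}$. Since $F''\ge2\tau$ and
$F'(0)=O(\tau^2)$, only values $c=O(\tau)$ matter. For these,
\[
F(c)=1+\sum_{j=1}^4M_{2j}\tau^j+\tau(1+6M_2\tau)c^2
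+2\tau^2(2M_3+3M_5\tau)c+O(\tau^5).
\]
The two terms containing $c$ have minimum
$-\tau^3(2M_3+3M_5\tau)^2/(1+6M_2\tau)$, attained at a point $c=O(\tau)$.
Expanding this quotient gives the result.
\end{proof}

\section{Sixth-order inequalities}

For the information divergence $\theta\sim{\rm Beta}(2,1)$, so that
$M_2=\frac1{18}$ and $M_4=\frac1{135}$. Thus the first three coefficients in
(\ref{topsoe}) are $m_0$, $m_0M_2$ and $m_0M_4$. They are what one gets from
(\ref{mixture}) when $z+\theta v$ has mean zero. The difficulty is that
another $z$ may make the fourth moment of $z+\theta v$ smaller. The next lemma
shows that the second and sixth moments always make up for this.

\begin{lemma}\label{moments}
If $X$ is a bounded random variable with $\E X=0$, then for every real $c$
\[
\E\big[(X+c)^2+(X+c)^4+(X+c)^6\big]\ge\E X^2+\E X^4 .
\]
\end{lemma}

\begin{proof}
Let $W=X+c$, $A=\E X^2$, $B=\E X^3$ and $\Omega=B^2+3cAB+3c^2A^2\ge0$. We may
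assume $A>0$. The Cauchy--Schwarz inequality for ${\rm Cov}(X^2,X)$ gives
$\E X^4\ge A^2+B^2/A$. Hence
\[
{\rm Cov}(W^3,X)=\E X^4+3cB+3c^2A\ge A^2+\Omega/A\ge2\sqrt{A\Omega},
\]
and a second use of Cauchy--Schwarz gives ${\rm Var}(W^3)\ge4\Omega$. Since
$\E W^3=B+3cA+c^3$, the difference between the two sides of the lemma is at
least
\begin{align*}
&c^2+(4cB+6c^2A+c^4)+(B+3cA+c^3)^2+4\Omega\\
&\qquad=\tfrac15\big[5B+c(2+9A+c^2)\big]^2
+\tfrac15c^2\big[(1-3A)^2+15A^2+c^2+12Ac^2+4c^4\big]\ge0 .
\end{align*}
\end{proof}

Let $n\in\{1,2,3\}$, and let $f$ be $2n$ times differentiable at $1$ with
$f''(1)>0$. Define
\[
m_i=(-1)^i\frac{f^{(i+2)}(1)}{(i+2)!},\qquad
c_{2j}=\sum_{i=0}^{2j-2}\binom{2j-2}{i}m_i\Big(-\frac{m_1}{m_0}\Big)^{2j-2-i}
\quad(j\le n),
\]
with $c_2=m_0$. When $\tilde f=f_\nu$, the $m_i$ are the moments of $\nu$ and
$c_{2j}=m_0M_{2j-2}$. In terms of $f_i=f^{(i)}(1)$,
\[
c_2=\frac{f_2}2,\qquad c_4=\frac{f_4}{24}-\frac{f_3^2}{18f_2},\qquad
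c_6=\frac{f_6}{720}-\frac{f_3f_5}{90f_2}+\frac{f_3^2f_4}{36f_2^2}
-\frac{f_3^4}{54f_2^3}.
\]
The first two agree with the coefficients in \cite{G}.

\begin{theorem}\label{main}
{\bf (Sixth-order Pinsker inequality for $f$-divergences).}
Let $n$ and $f$ be as above. Suppose that there is a positive measure $\nu$ on
$[0,1]$ with moments $m_0,\dots,m_{2n-2}$ such that
$\tilde f(u)\ge f_\nu(u)$ for all $u>0$. Then
\begin{equation}\label{sixth}
D_f\ge c_2V^2+\dots+c_{2n}V^{2n}.
\end{equation}
Whenever (\ref{sixth}) holds, its coefficients are best possible.
\end{theorem}

\begin{proof}
It suffices to consider the pair (\ref{pair}). Use $D_f\ge D_{f_\nu}$, formula
(\ref{mixture}) and $(1-w^2)^{-1}\ge1+w^2+w^4+w^6$. Lemma \ref{moments} with
$X=v(\theta-\bar\theta)$ and $c=z+v\bar\theta$ then gives
$D_f\ge m_0(v^2+M_2v^4+M_4v^6)$. All three terms are nonnegative, and the
first $n$ of them are those of (\ref{sixth}).

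For the last assertion take any signed measure $\nu$ on $[0,1]$ with moments
$m_0,\dots,m_{2n-2}$, so that $\tilde f-f_\nu=o(|u-1|^{2n})$. In (\ref{pair})
choose $z=-vm_1/m_0$ (or $z=0$ if $n=1$). Both likelihood ratios are
$1+O(v)$, and (\ref{binary}) gives
\[
D_f=v^2\int\frac{d\nu(\theta)}{1-(z+\theta v)^2}+o(v^{2n})
=\sum_{j\le n}c_{2j}v^{2j}+o(v^{2n}).
\]
\end{proof}

The measure $\nu$ need not be guessed. It can be constructed from a condition
on the derivatives of $f$.

\begin{corollary}\label{hankel}
Let $n\in\{1,2,3\}$ and $f\in C^{2n+2}(0,\infty)$ with $f(1)=0$ and
$f''(1)>0$. Suppose that
\[
H(u)=\Big[\frac{f^{(i+j+2)}(u)}{(i+j+2)!}\Big]_{i,j=0}^n
\]
is positive semidefinite for every $u>0$. Then (\ref{sixth}) holds.
\end{corollary}

\begin{proof}
For $f_\nu$ the entries of $H(u)$ are
$\int(-\theta)^{i+j}[1+\theta(u-1)]^{-i-j-3}d\nu$, so this matrix is positive
definite when $\nu$ has a density. That is the case for $(\sqrt u-1)^2$, which
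generates the bounded divergence $\frac12D_{(1/2)}$. Adding
$\varepsilon(\sqrt u-1)^2$ to $f$ and letting $\varepsilon\downarrow0$ at the
end, we may assume that $H(1)$, and hence $[m_{i+j}]_{i,j=0}^n$, is positive
definite.

Gauss quadrature \cite[Chapter I]{Chihara} now provides distinct real
$\theta_1,\dots,\theta_n$ and positive $\lambda_1,\dots,\lambda_n$ with
$\sum_l\lambda_l\theta_l^i=m_i$ for $0\le i\le2n-1$. Put
\[
r(u)=\sum_l\lambda_l\frac{(u-1)^2}{1+\theta_l(u-1)},\qquad
\Pi(u)=\prod_l[1+\theta_l(u-1)],\qquad \Gamma=(\tilde f-r)\Pi^2 .
\]
The function $r\Pi^2$ is a polynomial of degree at most $2n+1$, and $\Gamma$
vanishes at $1$ together with its first $2n+1$ derivatives. With
$\pi_i=\Pi^{(n-i)}(u)/(n-i)!$, Leibniz's rule gives
\[
\frac{\Gamma^{(2n+2)}(u)}{(2n+2)!}=\sum_{i,j=0}^nH_{ij}(u)\pi_i\pi_j\ge0 .
\]
By Taylor's formula $\Gamma\ge0$ on $(0,\infty)$.

If some $\theta_l$ were outside $[0,1]$, then $r$ would have a simple pole at
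the point $1-1/\theta_l>0$, and $\Gamma$ would change sign there. Hence all
$\theta_l$ lie in $[0,1]$, $\Pi>0$ on $(0,\infty)$, and $\tilde f\ge r$.
Theorem \ref{main} applies to the measure with masses $\lambda_l$ at the
points $\theta_l$.
\end{proof}

{\sc Remark.} The condition on $H$ characterizes matrix convexity of order
$n+1$, as shown by Hein\"avaara \cite{Hein}. The device of multiplying $f$ by
the square of a polynomial comes from that theory.

\begin{corollary}\label{opconvex}
For every operator convex $f$ with $f(1)=0$ that is not affine,
\[
D_f\ge m_0\,(V^2+M_2V^4+M_4V^6),
\]
and the coefficients are best possible.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\tilde f=f_\nu$.
\end{proof}

\section{Inequalities for $D_{(\alpha)}$ and $\I_\alpha$}

We have $D_{(\alpha)}(P,Q)=D_{(1-\alpha)}(Q,P)$ and
$\I_\alpha(Q,P)=\frac\alpha s\log[1+sD_{(\alpha)}(P,Q)]$. Let $L(\tau)$ be the
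infimum of $D_{(\alpha)}$ given $V^2=\tau$. Then the infimum of $\I_\alpha$ is
$\alpha R(\tau)$, where
\[
R=s^{-1}\log(1+sL).
\]
Both $L$ and $R$ depend on $\alpha$ only through $s$, so in the proofs we
assume $\alpha\ge\frac12$, $\alpha\ne1$. Primes on $L,R$ and on the functions
$y,N,G$ below denote derivatives in $\tau$. Put
\[
\delta=\frac{2\alpha-1}3,\qquad\omega=\frac{2-s}9,\qquad
g=\frac{1+s}3,\qquad k=\frac{5s-1}9 .
\]
Then $\delta^2=(4s+1)/9$, $g=\delta^2+\omega=1-3\omega$ and $k=s-\delta^2$.

We first describe the extremal pairs. The function
$Z(u)=u^{\alpha-1}[\alpha-(\alpha-1)u]$ has $Z(1)=1$ and
$dZ/du=su^{\alpha-2}(1-u)$. For each $t>0$ the equation $Z(u)=e^{-st}$ has
exactly two solutions $a>1>b>0$. As $t$ goes from $0$ to $\infty$, $b$
decreases from $1$ to $0$, and $a$ increases from $1$ to $\alpha/(\alpha-1)$
if $\alpha>1$ and to $\infty$ if $\alpha<1$. Define $h$ and $y$ by
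\[
\xi_1:=\frac1{a-1}-\alpha+1+\delta=h-y,\qquad
\xi_2:=\frac1{b-1}-\alpha+1+\delta=-h-y .
\]
With dots for derivatives in $t$, differentiation of $Z(a)=Z(b)=e^{-st}$ gives
\begin{equation}\label{cubic}
\dot\xi_i=-C(\xi_i),\qquad
C(\xi)=(\xi-\delta)(\xi-\delta+\alpha-1)(\xi-\delta+\alpha)
=\xi^3-g\xi+\delta\omega ,
\end{equation}
where $C(\xi_1)>0>C(\xi_2)$. Consequently
\begin{equation}\label{system}
\dot h=-h(h^2+3y^2-g)<0,\qquad \dot y=\delta\omega-y(3h^2+y^2-g).
\end{equation}

The binary pair with likelihood ratios $a$ and $b$ has variational distance
$v=1/h$, which increases from $0$ to $2/\max(1,\alpha)$. On this range we
regard $y$ as a function of $\tau$ and put $N=\delta+y$. If $\alpha>1$, then
$N\to\alpha/2$ as $v\uparrow2/\alpha$, and we extend $N$ continuously by
$N=\alpha-1/v$ for $2/\alpha\le v<2$. Finally let
\[
G(\tau)=1+(s-N^2)\tau .
\]

The proof of the next lemma starts from the supporting-line argument behind
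the dual formulas of \cite{AH}. Formula (\ref{edge}) is known
\cite{GSOS,WKS}.

\begin{lemma}\label{ode}
On $(0,4)$ we have $G>0$ and
\begin{equation}\label{LG}
2GL'=1+sL,\qquad\text{that is,}\qquad R'=\frac1{2G}.
\end{equation}
If $\alpha>1$ and $v\ge2/\alpha$, then
\begin{equation}\label{edge}
1+sL=(1-v/2)^{1-\alpha},\qquad \alpha R=-\log(1-v/2).
\end{equation}
\end{lemma}

\begin{proof}
The tangents to $(u^\alpha-1)/s$ at $a$ and at $b$ take the same value
$(e^{-st}-1)/s$ at $u=1$. Using the first for $u\ge1$ and the second for
$u\le1$ gives
\[
D_{(\alpha)}\ge\frac{e^{-st}-1}s+\ell V,\qquad
\ell=\frac{a^{\alpha-1}-b^{\alpha-1}}{2(\alpha-1)}>0,
\]
with equality for the pair with likelihood ratios $a$ and $b$. These are
supporting lines whose slope varies continuously. Hence
\begin{equation}\label{support}
1+sL=e^{-st}+s\ell v,\qquad dL/dv=\ell .
\end{equation}
Now $a^{\alpha-1}=e^{-st}[1+(\alpha-1)/(\xi_1-\delta)]$, and likewise for $b$
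and $\xi_2$. Therefore
\begin{equation}\label{slope}
\ell=\frac{e^{-st}}2\Big[\frac1{h-N}+\frac1{h+N}\Big]
=\frac{e^{-st}v}{1-N^2\tau}.
\end{equation}
It follows that $1+sL=\ell G/v=2GL'$. Also $G>0$, because $1+sL$ is the
positive value of $\int q^\alpha p^{1-\alpha}d\mu$ for the extremal pair.

Let $\alpha>1$, $v\ge2/\alpha$ and $a=1/(1-v/2)$, so that $Z(a)\le0$. Use
$u^\alpha\ge Z(a)+\alpha a^{\alpha-1}(u-1)$ for $u\ge1$ and
$u^\alpha\ge Z(a)u$ for $u\le1$. As before, this shows that the pair with
likelihood ratios $a$ and $0$ is extremal, which gives (\ref{edge}). On this
range $G=\alpha v(2-v)$, so (\ref{LG}) holds again. The two expressions for
$L$ agree at $v=2/\alpha$.
\end{proof}

The properties of $N$ that we need are collected in the following lemma,
which is proved in the Appendix.

\begin{lemma}\label{N}
Let $y_*(\tau)=\frac15\delta\omega\tau\,(1+\frac37g\tau+\frac5{21}g^2\tau^2)$.
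\begin{itemize}
\item[(i)] $N$ is analytic at $\tau=0$, and $N=\delta+y_*+O(\tau^4)$.
\item[(ii)] If $\alpha\le2$, then $N\ge\delta+y_*$ on $(0,4)$. Moreover $G$ is
concave on $[0,4)$, and strictly so if $\frac12<\alpha<2$.
\item[(iii)] If $\alpha>2$ and $0<v<2/\alpha$, then $y>(2-\alpha)/6$ and
$\delta\omega\tau<y<0$.
\end{itemize}
\end{lemma}

Put $G_*=1+[s-(\delta+y_*)^2]\tau$. Then $G=G_*+O(\tau^5)$ and
\begin{equation}\label{Gstar}
G_*=1+k\tau-\sum_{j=2}^7\beta_j\tau^j,\qquad
\beta_2=\tfrac25\delta^2\omega,\qquad
\beta_3=\beta_2\Big(\frac{1+s}7+\frac{2-s}{90}\Big).
\end{equation}
For $\alpha\le2$ we have $\delta,\omega\ge0$. In that case all
$\beta_j\ge0$, and $G\le G_*$ on $(0,4)$ by Lemma \ref{N}(ii).

\begin{theorem}\label{eighth}
{\bf (Eighth-order inequality for $D_{(\alpha)}$).}
For $-1\le\alpha\le2$, $\alpha\ne0,1$,
\[
D_{(\alpha)}\ge\frac{V^2}2+\frac{2-s}{72}V^4+\frac{(2-s)(4+s)}{2160}V^6
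+\frac{(2-s)(1768+1238s+289s^2)}{5443200}V^8 ,
\]
and the coefficients are best possible.
\end{theorem}

\begin{proof}
Integration by parts shows that the central moments of the
${\rm Beta}(2-\alpha,\alpha+1)$ law satisfy
$(j+3)M_{j+1}=j(\delta M_j+\omega M_{j-1})$. Hence
\begin{gather*}
M_2=\frac\omega4,\qquad M_3=\frac{\delta\omega}{10},\qquad
M_4=\frac{\omega(2\delta^2+5\omega)}{40},\qquad
M_5=\frac{\delta\omega(2\delta^2+9\omega)}{70},\\
M_6=\frac{\omega(8\delta^4+50\delta^2\omega+35\omega^2)}{448},\qquad
M_7=\frac{\delta\omega(40\delta^4+314\delta^2\omega+463\omega^2)}{3360},\\
M_8=\frac{\omega(80\delta^6+748\delta^4\omega+1676\delta^2\omega^2
+525\omega^3)}{9600}.
\end{gather*}
These formulas also hold for $\alpha=2$, when $\omega=0$. Let $S(\tau)$ be the
polynomial in the statement, which has degree at most four in $\tau$. Lemma
\ref{expansion} gives $L=S+c_{10}\tau^5+O(\tau^6)$, where
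$2c_{10}=M_8+24M_2M_3^2-12M_3M_5$. Comparing coefficients,
$12M_3M_5=\omega(6\delta^4\omega+27\delta^2\omega^2)/175\le M_8$. Thus
$c_{10}\ge0$.

Consider the polynomial $U=2G_*S'-1-sS$. The function $L$ is analytic at $0$
by (\ref{LG}) and Lemma \ref{N}(i). Expanding (\ref{LG}) there gives
$U=-10c_{10}\tau^4+O(\tau^5)$. The terms of $U$ of degree at least five come
only from $-2S'\sum\beta_j\tau^j$, and $S'$ has nonnegative coefficients. So
no coefficient of $U$ is positive, and on $(0,4)$
\[
2GS'-1-sS\le U\le0 .
\]
Together with (\ref{LG}) this yields $2G(L-S)'\ge s(L-S)$. Hence
$(L-S)e^{-sR}$ is nondecreasing. It vanishes at $0$, so $L\ge S$.
\end{proof}

{\sc Remark.} Letting $s\to0$ recovers (\ref{topsoe}).

\medskip
We turn to $\I_\alpha$. Let $\alpha_2=\frac12+\frac3{10}\sqrt5\approx1.1708$,
which corresponds to $s=\frac15$. The cubic
\[
T(s)=221-717s+2610s^2-6469s^3
\]
is strictly decreasing, with $T(\frac15)>0>T(\frac25)$. Let
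$\alpha_6\approx1.2807$ be the value of $\alpha>1$ for which $T(s)=0$.

\begin{theorem}\label{renyi}
{\bf (Inequalities for R\'enyi's information gain).}
Let $\alpha>0$, $\alpha\ne1$.
\begin{itemize}
\item[(a)] $\I_\alpha\ge\frac\alpha2V^2+\frac{\alpha(1-5s)}{36}V^4$ for every
such $\alpha$.
\item[(b)] $\I_\alpha\ge\frac\alpha2V^2$ if and only if $\alpha\le\alpha_2$.
\item[(c)] $\I_\alpha\ge\frac\alpha2V^2+\frac{\alpha(1-5s)}{36}V^4
+\frac{\alpha(1-4s+13s^2)}{270}V^6$ if and only if $\alpha\le\alpha_6$.
\end{itemize}
In each case the coefficients are best possible.
\end{theorem}

\begin{proof}
By (\ref{LG}) and (\ref{Gstar}), as $\tau\to0$,
\begin{align}
R&=\frac\tau2-\frac k4\tau^2+\frac{k^2+\beta_2}6\tau^3
+\frac{\beta_3-2k\beta_2-k^3}8\tau^4+O(\tau^5)\nonumber\\
&=\frac\tau2+\frac{1-5s}{36}\tau^2+\frac{1-4s+13s^2}{270}\tau^3
+\frac{T(s)}{340200}\tau^4+O(\tau^5).\label{Rseries}
\end{align}
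This proves the last assertion and the ``only if'' parts of (b) and (c). The
``if'' part of (b) follows from (a).

To prove (a) it suffices to show that $1/G\ge1-k\tau$ and integrate. If
$\alpha\le2$, then $G\le1+k\tau$, so $1/G\ge2-G\ge1-k\tau$. Let $\alpha>2$,
so that $k>0$. For $v\ge2/\alpha$ we have $k\tau\ge4k/\alpha^2\ge1$, because
$36k-9\alpha^2=(\alpha-2)(11\alpha+2)$, and there is nothing to prove. For
$v<2/\alpha$, Lemma \ref{N}(iii) gives
\[
\delta^2-N^2\le-2\delta y\le\frac{2(4s+1)(s-2)}{81}\,\tau
\le\frac{(5s-1)^2}{81}\,\tau=k^2\tau .
\]
Hence $G\le1+k\tau+k^2\tau^2$. The claim follows from
$(1+k\tau+k^2\tau^2)(1-k\tau)=1-k^3\tau^3\le1$.

For (c) let $\alpha\le\alpha_6$, so that $T(s)\ge0$ and $s<\frac25$. The
polynomial $J=1-k\tau+(k^2+\beta_2)\tau^2$ is positive, and
$G\le1+k\tau-\beta_2\tau^2-\beta_3\tau^3$. Multiplying,
\[
GJ\le1-\frac{T(s)}{42525}\tau^3
-\big[\beta_2(k^2+\beta_2)-k\beta_3\big]\tau^4-\beta_3(k^2+\beta_2)\tau^5 .
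\]
The bracket is nonnegative if $k\le0$. If $k>0$, then $\frac15<s<\frac25$.
On this interval $\beta_3\le\beta_2/4$ and
$\beta_2=\frac2{405}(2+7s-4s^2)>\frac1{64}$. Since
$k^2+\frac1{64}\ge k/4$, the bracket is again nonnegative. Therefore
$1/G\ge J$, and integration gives (c).
\end{proof}

It remains to find the best multiple of $V^2$ when the coefficient at the
origin is too large. The function $\Lambda(v)=-v^{-2}\log(1-v/2)$ is strictly
convex on $(0,2)$, as its series expansion shows, and tends to $\infty$ at
both ends. Let $v_*\approx1.4307$ be its minimizer, and put
$\kappa=\Lambda(v_*)\approx0.6139$ and $\alpha_*=2/v_*\approx1.398$.

\begin{theorem}\label{constants}
{\bf (Best second-order constants).}
\begin{itemize}
\item[(a)] For $\alpha>0$, $\alpha\ne1$,
\[
\inf_{P\ne Q}\frac{\I_\alpha}{V^2}=
\begin{cases}
\alpha/2,&\alpha\le\alpha_2,\\
\alpha/[2G(\tau_\alpha)],&\alpha_2<\alpha<\alpha_*,\\
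\kappa,&\alpha\ge\alpha_* ,
\end{cases}
\]
where $\tau_\alpha$ is the unique root of $2R(\tau)G(\tau)=\tau$ in
$(0,4/\alpha^2)$.
\item[(b)] The infimum of $D_{(\alpha)}/V^2$ is $\frac12$ for
$-1\le\alpha\le2$, $\alpha\ne0,1$. For $\alpha>2$ it equals
\[
\min_{0<v<2}\frac{(1-v/2)^{1-\alpha}-1}{s\,v^2}<\frac12 ,
\]
and for $\alpha<-1$ the same holds with $1-\alpha$ in place of $\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The first case is Theorem \ref{renyi}(b). Let $\alpha_2<\alpha\le2$. As
$G$ is positive and concave, $1/G$ is convex. Hence
\[
\frac{R(\tau)}\tau=\int_0^1\frac{dx}{2G(x\tau)}
\]
is a differentiable convex function of $\tau$, strictly convex if $\alpha<2$.
Its slope at $0$ is $-k/4<0$. By (\ref{edge}), $\alpha R/\tau=\Lambda(v)$ for
$v\ge2/\alpha$.

If $\alpha<\alpha_*$, then $2/\alpha>v_*$, so the slope at $\tau=4/\alpha^2$
is positive. The minimum is then attained at the unique critical point in
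$(0,4/\alpha^2)$, where $R/\tau=R'=1/(2G)$. If $\alpha_*\le\alpha\le2$, then
$v_*^2$ is a critical point, and the minimum of $\alpha R/\tau$ is $\kappa$.
If $\alpha>2$, then $\I_\alpha\ge\I_2\ge\kappa V^2$ because $\I_\alpha$ is
nondecreasing in $\alpha$ \cite{vEH}. Equality is attained at $v_*$ by
(\ref{edge}).

(b) The first statement follows from Theorem \ref{eighth}. Let $\alpha>2$ and
$v<2/\alpha$. Differentiating (\ref{support}) gives $\dot\ell=e^{-st}/v$, so
$\dot\ell/\ell=h^2-N^2$ by (\ref{slope}). Since $L'=\ell h/2$, (\ref{system})
yields
\[
\frac d{dt}\log L'=g-N^2-3y^2
=-4\Big(y-\frac{2-\alpha}6\Big)\Big(y+\frac{\alpha+1}6\Big).
\]
This is negative by Lemma \ref{N}(iii). Thus $L(\tau)/\tau$ decreases strictly
from $\frac12$ on $(0,4/\alpha^2]$, and its infimum is attained on the range
where (\ref{edge}) holds. For the remaining $v$, the quotient in the statement
is the value of $D_{(\alpha)}/V^2$ for the pair with likelihood ratios
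$1/(1-v/2)$ and $0$. Including these $v$ therefore does not lower the minimum.
\end{proof}

For instance, $D_{(3)}\ge\frac1{48}(11+5\sqrt5)V^2$, with equality attained at
$V=3-\sqrt5$.

\section{A note about higher-order inequalities}

Theorem \ref{eighth} might suggest that Corollary \ref{opconvex} extends to
order eight. It does not.

\begin{proposition}
The operator convex function $f(u)=5(u-1)^2+(u-1)^2/u$ admits no eighth-order
inequality with best possible coefficients.
\end{proposition}

\begin{proof}
Here $\nu$ has mass $5$ at $0$ and mass $1$ at $1$, so
$M_j=[5^j+5(-1)^j]/6^{j+1}$ and
\[
M_8+24M_2M_3^2-12M_3M_5=\frac{65105+48000-124800}{6^8}<0 .
\]
By Lemma \ref{expansion}, $L_f$ lies strictly below its Taylor polynomial of
degree eight for small $v>0$.
\end{proof}

We now consider the two conjectures in \cite[Section 5]{G}. The first is that,
for all $u>0$,
\begin{equation}\label{conj}
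u-1-\log u\ge\tfrac12\psi_1(u,\tfrac23)+\tfrac1{36}\psi_2(u,\tfrac{28}{45})
+\tfrac{41}{12150}\psi_3(u,\tfrac{23186}{38745}).
\end{equation}
An inequality of this kind holds at every order for every operator convex
function.

\begin{proposition}\label{allorders}
For every $\nu\ge0$ there are $b_j\ge0$ and $\theta_j\in[0,1]$ such that, for
every $n$, the difference $f_\nu-\sum_{j\le n}b_j\psi_j(\cdot,\theta_j)$ is
nonnegative on $(0,\infty)$ and is $O(|u-1|^{2n+2})$ as $u\to1$. In
particular (\ref{conj}) holds.
\end{proposition}

\begin{proof}
Put $\nu_1=\nu$. Given a finite measure $\nu_j\ge0$ on $[0,1]$, let $b_j$ be
its mass and $\theta_j$ its barycenter (any point of $[0,1]$ if $b_j=0$). By
Jensen's inequality,
\[
K_j(x)=\int(\theta-x)_+\,d\nu_j(\theta)-b_j(\theta_j-x)_+\ge0 .
\]
Since $\partial_\theta^2\psi_j=2j(2j-1)\psi_{j+1}$, Taylor's formula in
$\theta$ gives
\[
\int\psi_j\,d\nu_j=b_j\psi_j(\cdot,\theta_j)+\int\psi_{j+1}\,d\nu_{j+1},
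\qquad d\nu_{j+1}(x)=2j(2j-1)K_j(x)\,dx .
\]
By induction, the difference in the statement equals
$\int\psi_{n+1}\,d\nu_{n+1}$, which has both properties. For
$f_\nu=u-1-\log u$, comparing Taylor coefficients at $u=1$ up to order seven
identifies $b_j$ and $\theta_j$, $j\le3$, as the constants in (\ref{conj}).
\end{proof}

The hypothesis of Gilardoni's fourth-order theorem \cite[Theorem 7]{G} has the
form (\ref{Ghyp}) below, with $b_1=c_2$ and $b_2=c_4$. By Proposition
\ref{allorders} it holds for every operator convex $f$ with $c_4>0$. Under
that same hypothesis the conclusion can be strengthened.

\begin{proposition}
Let $f$ be convex with $f(1)=0$, and suppose that
\begin{equation}\label{Ghyp}
\tilde f\ge b_1\psi_1(\cdot,\theta_1)+b_2\psi_2(\cdot,\theta_2)
\end{equation}
with $b_1,b_2>0$ and $\theta_1,\theta_2\in[0,1]$. Then
\[
D_f\ge b_1V^2+b_2V^4+\frac{6b_1b_2(\theta_1-\theta_2)^2}{b_1+6b_2V^2}\,V^6 .
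\]
If (\ref{Ghyp}) is an equality, then
$L_f(v)=b_1v^2+b_2v^4+6b_2(\theta_1-\theta_2)^2v^6+O(v^8)$.
\end{proposition}

\begin{proof}
For the pair (\ref{pair}), formula (\ref{binary}) gives
\[
D_f\ge b_1v^2\big[1+(z+\theta_1v)^2\big]+b_2v^4\big[1+6(z+\theta_2v)^2\big].
\]
Minimizing over real $z$ proves the inequality. If (\ref{Ghyp}) is an
equality, the choice $z=-\theta_1v$ in (\ref{binary}) gives the matching upper
bound.
\end{proof}

For the first two terms on the right of (\ref{conj}), the coefficient of $v^6$
is $\frac6{36}(\frac2{45})^2=\frac1{270}-\frac{41}{12150}$. This is the second
conjecture of \cite{G}.

We have not determined the largest order that is valid for a given
$D_{(\alpha)}$. For the information divergence itself, our polynomial bounds
do not go beyond those of \cite{Topsoe,FHT49}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{N}]
{\em Part (i).} Near $u=1$ we have
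$-s^{-1}\log Z(u)=\frac12(u-1)^2+\cdots$. Hence $a-1$ and $1-b$ are analytic
functions of $\sqrt t$ near $0$, both of the form $\sqrt{2t}+O(t)$. It follows
that $v$ is an analytic local coordinate and that $y$ is a bounded, hence
analytic, function of $v$ near $0$. By (\ref{system}),
\begin{equation}\label{yode}
2\tau(1-g\tau+3\tau y^2)\,y'=\delta\omega\tau-(3-g\tau)y-\tau y^3 ,
\end{equation}
where $1-g\tau+3\tau y^2=\dot\tau/2>0$. This equation determines the
coefficients of the powers of $v$ recursively. The constant term and the odd
coefficients vanish. Writing $y=\sum_{j\ge1}y_j\tau^j$, we find
\[
5y_1=\delta\omega,\qquad7y_2=3gy_1,\qquad9y_3=5gy_2,\qquad
11y_4=7gy_3-7y_1^3 .
\]
This proves (i).

{\em Signs.} If $\delta\omega=0$, then all $y_j$ vanish, and $y\equiv0$ by
uniqueness in (\ref{system}). Otherwise $y$ has the sign of $\delta\omega$ for
small $t$. It keeps this sign, because $\dot y=\delta\omega$ wherever $y=0$.
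Let $A=C(\xi_1)>0$, $B=-C(\xi_2)>0$ and $\rho=(A-B)/(A+B)$. By (\ref{cubic}),
\begin{equation}\label{rho}
\dot y=\frac{A-B}2,\qquad\frac{dN}{dh}=-\rho,\qquad
\frac d{dt}\log\frac AB=3(\xi_2^2-\xi_1^2)=12hy ,
\end{equation}
and $A/B\to1$ as $t\to0$.

{\em Part (iii).} Here $\delta\omega<0$, so $y<0$ and $A<B$. Thus $y$
decreases strictly to its limit $\alpha/2-\delta=(2-\alpha)/6$. The function
$w=h^2y$ tends to $\delta\omega/5>\delta\omega$ as $t\to0$, and
(\ref{system}) gives
\[
\dot w=\delta\omega h^2-w\,(5h^2+7y^2-3g).
\]
Since $3g<\alpha^2<4h^2$, we have $\dot w>0$ wherever $w=\delta\omega$. Hence
$w>\delta\omega$ for all $t$, that is, $y>\delta\omega\tau$.

{\em Part (ii), concavity.} Here $y\ge0$. By (\ref{rho}), $\rho$ lies in
$[0,1)$ and is nondecreasing in $v$. When $\alpha>1$ and $v>2/\alpha$, the
relation $dN/dh=-\rho$ holds with $\rho=1$. So $\rho$ is nonnegative and
nondecreasing on the whole range, and so is $N$. The same is true of
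$N+h\rho$, since $d(N+h\rho)=h\,d\rho$. The function $G$ is continuous, and
except possibly at $v=2/\alpha$,
\[
G'=s-N(N+h\rho).
\]
This is nonincreasing. If $\frac12<\alpha<2$, then $\rho>0$, so $N$ increases
strictly and $G'$ decreases strictly.

{\em Part (ii), the bound for $v<2/\max(1,\alpha)$.} We may assume
$\delta\omega>0$. On this range $x=g\tau\le\frac43$, because $g\le\frac13$ if
$\alpha<1$ and $g\le\alpha^2/3$ if $\alpha>1$. Substitute $y_*$ for $y$ in
(\ref{yode}). The right side minus the left side is then
\[
y_1\tau^4\Big[\tfrac53g^3-y_1^2\big(1+\tfrac37x+\tfrac5{21}x^2\big)^2
\big(7+\tfrac{39}7x+\tfrac{95}{21}x^2\big)\Big].
\]
For $x\le\frac43$ the two expressions in parentheses are less than $2$ and
$23$. As $\delta^2+\omega=g$, the inequality of arithmetic and geometric means
gives $y_1^2=\delta^2\omega^2/25\le4g^3/675$. So the bracket is at least
$(\frac53-\frac{368}{675})g^3>0$.

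Its value at $x=0$ is $11y_4/y_1$, so $y>y_*$ for small $\tau$. At a first
point where $y=y_*$, equation (\ref{yode}) and the positivity of the bracket
would give $y'>y_*'$, which is impossible. Hence $y>y_*$ on the whole range.

{\em Part (ii), the bound for $1<\alpha\le2$ and $v\ge2/\alpha$.} The function
$\alpha-1/v-\delta-y_*(v^2)$ is concave in $v$. It is nonnegative at
$v=2/\alpha$ by continuity, so it remains to check $v=2$, where it equals
$\delta/2-y_*(4)$. Using $\omega=(1-g)/3$ and $\frac13\le g\le1$, we get
\[
y_*(4)\le\frac{4\delta}{15}(1-g)(1+2g+4g^2)
\le\frac{4\delta}{15}\Big(\frac23+\frac12+\frac{16}{27}\Big)
=\frac{38}{81}\,\delta<\frac\delta2 .
\]
\end{proof}

\end{document}
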